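\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}
\newcommand{\Lie}{\mathcal L}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Rr}{\mathcal R}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Vv}{\mathcal V}
\newcommand{\dd}{\mathfrak d}
\newcommand{\bL}{\mathbf L}
\newcommand{\bp}{\bar\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\TF}{TF}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title[The Bondi-Sachs system up to null infinity]{Reduction and analysis of the Bondi-Sachs system up to null infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cauchy-characteristic extraction computes gravitational waveforms by solving the Bondi-Sachs main equations from a timelike worldtube and an outgoing null cone out to null infinity. These equations are only weakly hyperbolic, and nonlinear existence was known only near the sphere where the cone meets the tube. We reduce them to one evolution equation, whose linearization is a wave equation with a remainder that is nonlocal along light rays. An elliptic estimate for a radial primitive of the unknown controls this remainder. We deduce that the problem is well-posed in the whole exterior of the tube, up to null infinity. Smooth data of any size, with no symmetry and no constraint on the tube, have a unique solution for a short retarded time. Existence on a given time interval is an open condition, and the solution and its news tensor are locally Lipschitz functions of the data, with a finite loss of derivatives. Finally, we show that the $1/r$ fall-off and the full vacuum equations are propagated.
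\end{abstract}

\maketitle

\section{Introduction}
\subsection{General setting}
Gravitational radiation is defined at future null infinity, while a numerical solution of the Einstein equations usually covers a bounded region of space. Cauchy-characteristic extraction connects the two: the numerical metric is read on a timelike worldtube and carried outwards along light cones. The formalism is due to Bondi, van der Burg and Metzner \cite{BBM}, Sachs \cite{Sachs}, and Tamburino and Winicour \cite{TW}, and it is now a standard way of computing waveforms \cite{BGLMW,MST}. In terms of a retarded time $u$, an areal radius $r\ge R$ and a point $x\in S^2$, the metric reads
\begin{equation}\label{metric}
g=-\frac Vr e^{2\beta}du^2-2e^{2\beta}du\,dr+r^2h_{AB}(dx^A-U^Adu)(dx^B-U^Bdu),
\end{equation}
where $h$ has the same area form as the unit round metric $q$. By scaling we take $R=1$. With $X=\partial_rU$, the \emph{main equations} in vacuum are \cite[(28)--(32)]{MW}
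\begin{equation}\label{BS}
\left\{
\begin{aligned}
&\partial_r\beta=\tfrac r{16}\langle\partial_rh,\partial_rh\rangle,\\
&\partial_r(r^4e^{-2\beta}X^\flat)=2r^4\partial_r(r^{-2}d\beta)-r^2\dv\partial_rh,\\
&2e^{-2\beta}\partial_rV=2K-2\Delta\beta-2\langle d\beta,d\beta\rangle\\
&\hspace{2.2cm}+r^{-2}e^{-2\beta}\dv\partial_r(r^4U)-\tfrac12r^4e^{-4\beta}\langle X,X\rangle,\\
&\TF\mathcal E=0,
\end{aligned}\right.
\end{equation}
where
\begin{align*}
\mathcal E_{AB}={}&r\partial_r(r\partial_uh_{AB})-\tfrac12\partial_r(rV\partial_rh_{AB})-2e^\beta D_AD_Be^\beta+h_{AC}D_B\partial_r(r^2U^C)\\
&-\tfrac12r^4e^{-2\beta}X_AX_B+\tfrac12r^2(\dv U)\partial_rh_{AB}+r^2U^CD_C\partial_rh_{AB}\\
&+r^2\partial_rh_{AC}(D_BU^C-D^CU_B).
\end{align*}
Here the connection $D$, the operators $\dv$ and $\Delta$, the Gauss curvature $K$, the product $\langle\cdot,\cdot\rangle$, the maps $\flat,\sharp$ and the symmetric trace-free part $\TF$ are those of $h$. The extraction problem consists in solving (\ref{BS}) for all $r\ge1$, given
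\begin{equation}\label{data}
h,\ \beta,\ U,\ \partial_rU,\ V\quad\text{on }\Gamma=\{r=1\},\qquad h=h_0\quad\text{on }\{u=0\}.
\end{equation}
We assume that $V>0$ on $\Gamma$, which means that the tube is timelike. The remaining Einstein equations, called supplementary conditions, are not imposed. They would constrain the data on $\Gamma$, and data that carry numerical errors do not satisfy them.

For scalar waves, the corresponding problem was solved up to null infinity by Kreiss and Winicour \cite{KW}; see also Han and Zhang \cite{HZ}. For (\ref{BS}), G\'omez and Frittelli \cite{GF} gave a canonical first order form. Giannakopoulos, Hilditch and Zilh\~ao \cite{GHZ} then found that the system is only weakly hyperbolic, and hence ill-posed in $L^2$ once the coefficients are frozen. Whether it is well-posed in a weaker sense was asked in \cite{GBHPZ}; see also the open question in \cite[\S2]{LZ}. Energy estimates for the linearization were obtained by Frittelli \cite{Fri} at the Minkowski metric and by Gundlach \cite{Gun} at the Schwarzschild metric. The closest result to ours is due to Santos \cite{San}. He constructs a symmetric hyperbolic reduction on arbitrary backgrounds, proves linear estimates on a bounded region, and solves the nonlinear problem near the sphere $\{u=0,\ r=1\}$. The results of Rendall \cite{Ren}, Luk \cite{Luk}, Li and Zhu \cite{LiZhu}, and Luk, Oh and Warnick \cite{LOW} on characteristic data concern other gauges and use all the vacuum equations, so they do not apply to (\ref{BS})--(\ref{data}).

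None of these works shows that the extraction problem has a solution that reaches null infinity, or that the waveform is stable. There are two obstacles. First, $U$ and $V$ are radial integrals of angular derivatives of $h$. The equation for a perturbation $\phi$ of $h$ therefore contains terms such as $\int_1^r r^{-2}\nabla^2\phi\,dr$. These are absent from the energy of a wave equation, and for large $r$ they are not small compared with the principal part. Second, the coordinates are inherited from the tube and are not inertial at infinity: in general $U$ does not tend to zero, $V$ grows like $r^2$, and $h$ tends to an unknown limit that depends on $u$.

We prove here that (\ref{BS})--(\ref{data}) is well-posed on the whole of $\{r\ge1\}$, and that the fields at null infinity depend on the data in a locally Lipschitz way (Theorem \ref{main}). To do so we add to the energy the $H^2(S^2)$ norm of $\int_1^r r^{-2}\phi\,dr$, which the equation controls by elliptic regularity. With a weight $r^{-a}$ and $a$ large, all the nonlocal terms then become small. The weight allows the solution to grow, but $a$ can be taken independent of the number of derivatives. The true behavior at infinity is therefore recovered with a fixed loss of derivatives, and the Nash-Moser theorem applies. The use of a large radial weight comes from \cite{KW}. Proving a crude weighted estimate first, and recovering the decay afterwards within a Nash-Moser scheme, is a strategy used by Hintz and Vasy \cite{HV}.

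\subsection{Organization of the paper}
Section \ref{red} reduces (\ref{BS}) to a single equation, and Section \ref{lin} computes its linearization. After some preliminary results in Section \ref{prel}, the linearized operator is inverted in Section \ref{la}. The main theorem is stated and proved in Section \ref{mr}. Section \ref{cons} deals with the $1/r$ fall-off and the supplementary conditions.

\subsection{Notation}
We put $y=\log r$, and a prime denotes $\partial_y=r\partial_r$. We work on
$$M_T=[0,T]_u\times[0,\infty)_y\times S^2,$$
and all fields are tensors on $S^2$ that depend on $(u,y)$. The trace of $f$ on $\Gamma=\{y=0\}$ is $f_\Gamma$; we also regard it as a field independent of $y$. A field is \emph{flat} if it vanishes to infinite order at $u=0$. The connection $\nabla$ and the length $|\cdot|$ are those of $q$, and $\nabla^{\le j}f=(f,\dots,\nabla^jf)$. The divergence of a vector field is the same for $h$ and for $q$.

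Let $\Omega_1,\Omega_2,\Omega_3$ be the rotation fields. The Lie derivatives $\Lie_{\Omega_i}$ commute with $\nabla$, and $\nabla f$ is a combination of $f$ and the $\Lie_{\Omega_i}f$. We write
$$\partial^\alpha=\partial_y^j\partial_u^i\Lie_{\Omega_{i_1}}\cdots\Lie_{\Omega_{i_l}},\qquad|\alpha|=j+i+l,\qquad j(\alpha)=j.$$
We fix $\delta\in(0,1)$ and set
$$|f|_{n,\sigma}=\max_{|\alpha|\le n}\sup_{M_T}r^\sigma|\partial^\alpha f|,\qquad|f|_n=|f|_{n,0}+|f'|_{n,\delta}.$$
The Fr\'echet spaces defined by the norms $|\cdot|_{n,\sigma}$ and $|\cdot|_n$, $n\ge0$, are $\A^\sigma$ and $\B$. The same notation is used for fields on $\Gamma$ or on the initial cone. A field $f\in\B$ has a smooth limit $f^\infty(u,x)$ as $r\to\infty$, and $f-f^\infty\in\A^\delta$. We denote by $\B_0$ the subspace of flat fields with $f_\Gamma=0$. All these norms satisfy the usual interpolation inequalities, so that for instance
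\begin{equation}\label{interp}
|f|_{l}\,|g|_{n-l}\le C_n\big(|f|_n|g|_0+|f|_0|g|_n\big),\qquad0\le l\le n.
\end{equation}

For $\kappa\ge0$, let $\I_\kappa f(y)=\int_0^ye^{-\kappa(y-z)}f(z)\,dz$. One has
\begin{equation}\label{Iid}
r^{-1}\I_\kappa=\I_{\kappa+1}r^{-1},\quad(\I_\kappa f)'=f-\kappa\I_\kappa f,\quad\I_\kappa f'=f-r^{-\kappa}f_\Gamma-\kappa\I_\kappa f,
\end{equation}
and the following maps are bounded in each of the norms above:
\begin{equation}\label{Imap}
\I_\kappa:\A^\sigma\to\A^\sigma\ \ (\sigma<\kappa),\qquad\I_0:\A^\delta\to\B,\qquad\I_1:\B\to\B.
\end{equation}

We use the terminology of Hamilton \cite{Ham}. A continuous map $\mathbf F$ is \emph{tame} if locally $|\mathbf F(f)|_n\le C_n(1+|f|_{n+s})$ with $s$ independent of $n$. It is \emph{smooth tame} if it is smooth and all its derivatives are tame.

\section{Reduction of the Bondi-Sachs system}

\subsection{Reduction of (\ref{BS}) to a single equation}\label{red}
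We introduce
\begin{gather*}
\xi=d\beta+\tfrac12r^2e^{-2\beta}X^\flat,\qquad w=r^{-2}V,\qquad v=r(w-\dv U),\\
\Xi=\partial_uh+\Lie_Uh-(\dv U)h-\tfrac12wh'.
\end{gather*}
The tensor $\Xi$ is trace-free for $h$. Up to normalization, $\xi$, $v$ and $\Xi$ are a torsion one-form, the ingoing expansion and the ingoing shear of the spheres. The next lemma is a form of the null structure equations \cite{CK}.

\begin{lemma}\label{equiv}
The system (\ref{BS}) is equivalent to the radial equations
\begin{equation}\label{rad}
\left\{
\begin{aligned}
\beta'&=\tfrac1{16}\langle h',h'\rangle,\\
\xi'+2\xi&=2d\beta'-\tfrac12\dv h',\\
U'&=2r^{-1}e^{2\beta}(\xi-d\beta)^\sharp,\\
v'+v&=e^{2\beta}\big(K-\dv\xi-\langle\xi,\xi\rangle\big),
\end{aligned}\right.
\end{equation}
together with the condition that $\Theta=r\Xi$ solves
\begin{equation}\label{theta}
\Theta'=G\Theta+S,
\end{equation}
where $G\Theta=\frac12\langle h',\Theta\rangle h$ and $S=2e^{2\beta}\TF(D\xi+\xi\otimes\xi)+\frac12vh'$.
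\end{lemma}
\begin{proof}
The third line of (\ref{rad}) is the definition of $\xi$. The other lines follow by substituting $r^2X^\flat=2e^{2\beta}(\xi-d\beta)$ and $V=r^2\dv U+rv$ in the first three equations of (\ref{BS}).

In dimension two, the symmetrized product of two symmetric trace-free tensors is pure trace. Splitting $DU$ into its trace, trace-free symmetric and skew parts, we get
$$\TF\big(\Lie_U\partial_rh-(\dv U)\partial_rh\big)=\TF\big(U^CD_C\partial_rh_{AB}+\partial_rh_{AC}(D_BU^C-D^CU_B)\big).$$
Expanding $(r\Xi)'=r\partial_r(r\Xi)$ therefore gives
\begin{align*}
\TF(r\Xi)'={}&\TF\big(\mathcal E+2e^\beta D^2e^\beta+\tfrac12r^4e^{-2\beta}X^\flat\otimes X^\flat+r^2DX^\flat\big)\\
&+\tfrac12(V-r^2\dv U)\partial_rh.
\end{align*}
The same substitution turns the right-hand side into $\TF\mathcal E+S$. Finally, since $\Xi$ is trace-free, the trace part of $(r\Xi)'$ is $G(r\Xi)$.
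\end{proof}

Let $\Pi$ be the trace-free part with respect to $q$. As in \cite{BGLMW}, we parametrize $h$ by the arbitrary symmetric $q$-trace-free tensor $J=\Pi h$, so that $h=J+(1+\frac12|J|^2)^{1/2}q$. Note that $\Pi$ is injective on the tensors that are trace-free for $h$. Giving (\ref{data}) is the same as giving
$$\dd=(p,J_\Gamma,J_0),\qquad p=(\beta_\Gamma,\xi_\Gamma,U_\Gamma,v_\Gamma).$$

\begin{definition}
The data $\dd$ are \emph{admissible} if $p$ and $J_\Gamma$ are smooth, $J_0\in\B$, $J_0=J_\Gamma$ on the sphere $\{u=y=0\}$, and $V_\Gamma=w_\Gamma=\dv U_\Gamma+v_\Gamma>0$. We set $|\dd|_n=|p|_n+|J_\Gamma|_n+|J_0|_n$. A \emph{solution} on $M_T$ is a smooth solution of (\ref{BS})--(\ref{data}) with $J\in\B$.
\end{definition}

Given any $J\in\B$ and any $p$, we define $\beta,\xi,U,v$ by (\ref{rad}), and we let $w=\dv U+r^{-1}v$. We then define $\Theta$ as the solution of (\ref{theta}) with $\Theta_\Gamma=\Xi_\Gamma$. Its trace for $h$ is independent of $y$, hence zero. By Lemma \ref{equiv}, the system (\ref{BS}) reduces to
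\begin{equation}\label{Phi}
\Phi(J,p):=\Pi(\Xi-r^{-1}\Theta)=0.
\end{equation}
Observe that $\Phi(J,p)$ always vanishes on $\Gamma$.

\begin{lemma}\label{hier}
The maps that send $(J,p)$ to $\beta,U,rU',v,w,\Theta,\Phi\in\B$ and to $\xi\in\A^\delta$ are smooth tame. More precisely, there is an integer $m$ such that, with
$$\mu_n=1+|J|_{n+m}+|p|_{n+m},$$
their norms of order $n$ are at most $C_n(\mu_0)\mu_n$. They are Lipschitz from the norm of order $n+m$ to the norm of order $n$ wherever $\mu_n$ is bounded.
\end{lemma}
\begin{proof}
Differentiation, products and composition with smooth functions are smooth tame by (\ref{interp}). We use (\ref{Imap}) in each line of (\ref{rad}). Since $h'\in\A^\delta$, we have $\beta'\in\A^\delta$ and $\beta\in\B$. Next, $\xi\in r^{-2}\xi_\Gamma+\I_2\A^\delta\subset\A^\delta$. Hence $rU'\in\B$ and $U\in\B$, and $v\in r^{-1}v_\Gamma+\I_1\B\subset\B$. It follows that $G,S\in\A^\delta$.

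Let $Y$ solve $Y'=GY$ with $Y_\Gamma=\mathrm{Id}$. Since $r^{-\delta}$ is integrable in $y$, $Y$ and $Y^{-1}$ are bounded by $C\exp(C|G|_{0,\delta})$. If $j(\alpha)=0$ and $|\alpha|\geq1$, then $\partial^\alpha Y=Y\I_0(Y^{-1}[\partial^\alpha,G]Y)$, and the $y$-derivatives are given by the equation. Induction and interpolation give $|Y|_n\le C_n(|G|_{0,\delta})(1+|G|_{n,\delta})$, and likewise for $Y^{-1}$. The formula
$$Y_1-Y_2=Y_1\I_0\big(Y_1^{-1}(G_1-G_2)Y_2\big)$$
then shows that $G\mapsto Y$ is Lipschitz on bounded sets and smooth tame. We conclude with $\Theta=Y\big(\Xi_\Gamma+\I_0(Y^{-1}S)\big)\in\B$.
\end{proof}

\subsection{Derivation of the linearized equation}\label{lin}
We fix $(J,p)$, not necessarily a solution. Let $\bL\phi$ be the derivative of $\Phi$ with respect to $J$ in a direction $\phi$ with $\phi_\Gamma=0$. It is defined for every smooth $\phi$ of this kind, with no condition at infinity.

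A \emph{coefficient} is a field $\omega\in\A^0$ that depends on $(J,p)$ and satisfies bounds as in Lemma \ref{hier}, possibly with a larger $m$. The fields $h$, $h^{-1}$, $Y$, $Y^{-1}$, $r^{-1/2}$, those of Lemma \ref{hier}, and their derivatives, traces and products are coefficients. We write $\Oo(g)$ for a linear expression in $g$ with such coefficients. We write $\Vv(g)$ for a finite sum of terms
$$\omega_0\I_{\kappa_1}\omega_1\cdots\I_{\kappa_l}\omega_l\,g,\qquad l\ge1,\quad\kappa_i\ge0.$$
By (\ref{Iid}),
\begin{equation}\label{rules}
\begin{gathered}
\nabla\Vv(g)=\Vv(\nabla^{\le1}g),\qquad r^{-1}\Vv(g)=\Vv(r^{-1}g),\qquad\Vv(g)'=\Oo(g)+\Vv(g),\\
\Vv(g')=\Oo(g)+\Vv(g)\quad\text{if }g_\Gamma=0.
\end{gathered}
\end{equation}
Finally, we set $\gamma=\frac12e^{2\beta}h^{-1}$ and
\begin{gather*}
N=\partial_u+\nabla_U-\tfrac12w\partial_y,\qquad\bp\psi=(\psi,\psi',r^{-1/2}\nabla\psi),\\
P\psi=(N\psi)'-r^{-1}\nabla_A(\gamma^{AB}\nabla_B\psi).
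\end{gather*}

\begin{proposition}\label{struct}
One has $(\bL\phi)_\Gamma=0$, and the following hold.

(i) $(\bL\phi)'=P\phi+\Rr\phi$, where
\begin{equation}\label{rem}
\Rr\phi=\Oo(\bp\phi)+\Oo(\phi'_\Gamma)+\Vv(r^{-1}\nabla^{\le2}\phi).
\end{equation}

(ii) $\bL\phi=N\phi+H\phi+\Ss\phi$, where $H\in\B$ is a multiplication operator. The operator $\Ss$ maps $\A^\sigma$ to $\A^{\sigma+1}$ if $\sigma<-1$, and $\A^{\delta-1}$ to $\B$. In both cases the norm of order $n$ of $\Ss\phi$ is at most $C_n\sum_{l\le n+s_0}\mu_{n+s_0-l}|\phi|_{l,\sigma}$, with a fixed $s_0$ and with $\sigma=\delta-1$ in the second case.
\end{proposition}
\begin{proof}
We denote variations by a dot. The tensor $k=\dot h$ is trace-free for $h$, and $\Pi k=\phi$, $k=\Oo(\phi)$. The fields $k,\dot\beta,\dot\xi,\dot U,\dot v$ vanish on $\Gamma$. We write $\simeq$ for equality up to
$$\Oo(k'_\Gamma,k',\nabla^{\le1}k)+\Vv(\nabla^{\le2}k).$$
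By (\ref{rules}), $r^{-1}$ times such an error has the form (\ref{rem}).

$\bullet$ Variation of $\beta$ and $\xi$. We have $\dot\beta'=\Oo(k,k')$, so that $\dot\beta=\Oo(k)+\Vv(k)$. Let $\eta=\dot\xi-2d\dot\beta+\frac12\dv k$. Both the variation of $\dv h'$ and $(\dv k)'$ are equal to $\dv k'+\Oo(\nabla^{\le1}k)$. Hence $\eta'+2\eta=-4d\dot\beta+\Oo(\nabla^{\le1}k)$. Since $\eta_\Gamma=0$, we obtain
\begin{equation}\label{xidot}
\dot\xi=2d\dot\beta-\tfrac12\dv k+\Vv(\nabla^{\le1}k).
\end{equation}

$\bullet$ Variation of $U$, $v$ and $w$. From (\ref{xidot}),
\begin{equation}\label{Udot}
r\dot U'=e^{2\beta}(2d\dot\beta-\dv k)^\sharp+\Oo(k)+\Vv(\nabla^{\le1}k).
\end{equation}
Since $k$ is trace-free, $\dot K=\frac12\dv\dv k$, and so
$$\dot v'+\dot v\simeq e^{2\beta}\big(\tfrac12\dv\dv k-\dv\dot\xi\big)\simeq e^{2\beta}(\dv\dv k-2\Delta\dot\beta).$$
Integrating, we find $\dot v=\Vv(\nabla^{\le2}k)$. Thus $\nabla^{\le1}\dot U$ and $\dot w=\dv\dot U+r^{-1}\dot v$ are of the form $\Vv(r^{-1}\nabla^{\le2}k)$. The second order terms cancel in $\dot w'$:
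\begin{equation}\label{wdot}
r\dot w'=r\dv\dot U'+\dot v'-\dot v\simeq0.
\end{equation}

$\bullet$ Variation of $\Theta$. We have $\dot\Theta_\Gamma=-\frac12w_\Gamma k'_\Gamma$ and
$$\dot\Theta'-G\dot\Theta=2e^{2\beta}\TF D\dot\xi+\Oo(k',\nabla^{\le1}k,\dot\beta,\dot\xi,\dot v).$$
Solving this equation by means of $Y$, and using (\ref{rules}) and (\ref{xidot}), we get
\begin{equation}\label{Tdot}
\dot\Theta=\Oo(k'_\Gamma,k)+\Vv(\nabla^{\le2}k),\qquad\dot\Theta'\simeq e^{2\beta}\TF D(4d\dot\beta-\dv k).
\end{equation}

Now $\Pi$ commutes with $N$, so that $\bL\phi=N\phi+H\phi+\Ss\phi$ with
\begin{gather*}
H\phi=\Pi\big(\Lie_Uk-\nabla_Uk-(\dv U)k\big),\\
\Ss\phi=\Pi\big(\Lie_{\dot U}h-(\dv\dot U)h-\tfrac12\dot wh'-r^{-1}\dot\Theta\big).
\end{gather*}
If $\sigma<0$, the operators $\Vv$ preserve $\A^\sigma$ by (\ref{Imap}). Thus $\phi\in\A^\sigma$ implies that $\dot U'$, $r^{-1}\dot v$ and $r^{-1}\dot\Theta$ belong to $\A^{\sigma+1}$. Applying (\ref{Imap}) to $\dot U=\I_0\dot U'$ gives (ii), and the bounds follow from the Leibniz rule.

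To prove (i), we differentiate $\Ss\phi$ and use (\ref{Udot})--(\ref{Tdot}). Up to terms of the form (\ref{rem}),
\begin{align*}
(\Ss\phi)'&=\Pi\big(2\TF D(\dot U')^\flat-r^{-1}\dot\Theta'\big)\\
&=r^{-1}e^{2\beta}\,\Pi\TF D\big((4d\dot\beta-2\dv k)-(4d\dot\beta-\dv k)\big)\\
&=-r^{-1}e^{2\beta}\,\Pi\TF D\dv k.
\end{align*}
For a symmetric trace-free tensor in dimension two, $\TF D\dv k=\frac12\Delta k+\Oo(k)$. Since $\Pi\Delta k=h^{AB}\nabla_A\nabla_B\phi+\Oo(\nabla^{\le1}\phi)$, the result follows.
\end{proof}

\begin{remark}
The cancellations in (\ref{wdot}) and in the last computation correspond to those behind the choice of first order variables in \cite{Fri,Gun,San}. What matters below is that they leave the factor $r^{-1}$ in (\ref{rem}), and that they hold even if $\Phi(J,p)\ne0$.
\end{remark}

\section{Mathematical analysis of the reduced system}

\subsection{Preliminary results}\label{prel}
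From now on $w_\Gamma>0$. Only finitely many coefficients occur in Proposition \ref{struct}. After increasing $m$, we may thus assume that each of them satisfies $|\omega|_{n+2,0}\le C_n\mu_n$, and that
$$|U|_{n+2}+|rU'|_{n+2}+|w|_{n+2}+|H|_{n+2}\le C_n\mu_n.$$
Unless otherwise stated, constants depend only on $T$, $\delta$, upper bounds for $\mu_0$ and $1/w_\Gamma$, and the order of differentiation. By interpolation,
\begin{equation}\label{mu}
\mu_i\mu_l\le C\mu_{i+l},\qquad\sum_{l\le n}\mu_{n-l}|f|_l\le C_n\big(|f|_n+\mu_n|f|_0\big).
\end{equation}

Our first lemma says that transport along $N$ preserves the behavior at infinity.

\begin{lemma}\label{transp}
Let $\psi$ be a smooth tensor field with $N\psi+H\psi=g$ and $\psi|_{u=0}=0$, where $H$ is any multiplication operator with $|H|_{n+2}\le C_n\mu_n$. Then, for all $\sigma\in\mathbb R$,
$$|\psi|_{n,\sigma}\le C_{n,\sigma}\sum_{l\le n}\mu_{n-l}|g|_{l,\sigma},\qquad|\psi|_n\le C_n\sum_{l\le n+1}\mu_{n+1-l}|g|_l.$$
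\end{lemma}
\begin{proof}
Since $w_\Gamma>0$, the backward integral curves of $N$ stay in $M_T$ until they reach $u=0$. Since $w$ is bounded, $r$ changes by a bounded factor along them. On such a curve, the family $(\partial^\alpha\psi)_{|\alpha|=n}$ solves a linear differential system with a bounded matrix. Its source is at most
$$C_nr^{-\sigma}\Big(|g|_{n,\sigma}+\sum_{l<n}\mu_{n-l}|\psi|_{l,\sigma}\Big).$$
Its initial values are computed from the equation and obey the same bound. Gronwall's lemma, (\ref{mu}) and induction give the first estimate. For the second, we use the first one with $\sigma=0$, and then with $\sigma=\delta$ for the equation
$$N\psi'+(H-\tfrac12w')\psi'=g'-\nabla_{U'}\psi-H'\psi.\qedhere$$
\end{proof}

The second lemma reduces the problem to flat unknowns, as in \cite{Ren}. We fix $\vartheta\in C_0^\infty(\mathbb R)$ with $\vartheta=1$ on $[0,1]$.

\begin{lemma}\label{borel}
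Let $\dd$ be admissible. There is $\tilde J\in\B$ that takes the values $J_\Gamma$ and $J_0$ and satisfies $\Phi(\tilde J,p)\in\B_0$. Any two such fields differ by an element of $\B_0$.

Moreover, for each $n$ there is $n'$ with the following property. If $J^0$ is a solution on $M_T$ with data $\dd^0$, one can choose $\tilde J$ so that
$$|\tilde J-J^0|_n\le C\big(n,|\dd|_{n'},|\dd^0|_{n'}\big)\,|\dd-\dd^0|_{n'}.$$
\end{lemma}
\begin{proof}
We can write $\Phi=\partial_uJ-\mathcal F(J,\partial_uJ_\Gamma,p)$, where $\mathcal F$ acts on each cone $u=\mathrm{const}$ separately and $\mathcal F_\Gamma=\partial_uJ_\Gamma$. Flatness of $\Phi$ therefore determines the fields $J_i=\partial_u^iJ|_{u=0}$ recursively, and $(J_i)_\Gamma=\partial_u^iJ_\Gamma|_{u=0}$. By the proof of Lemma \ref{hier}, each $J_i$ belongs to $\B$, and is Lipschitz on bounded sets as a function of $\dd$, with a finite loss of derivatives. We set
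$$\hat J=J^0+\sum_{i\ge0}\vartheta(\lambda_iu)\frac{u^i}{i!}(J_i-J_i^0),\qquad\tilde J=\hat J+r^{-1}(J_\Gamma-\hat J_\Gamma).$$
For $i\le n$ we take $\lambda_i=1$. For $i>n$ we take $\lambda_i$ so large that the $i$-th term has $|\cdot|_{i-1}$ norm at most $2^{-i}|\dd-\dd^0|_0$. The correction $J_\Gamma-\hat J_\Gamma$ is flat, and the estimate follows. For the first assertion, use the same formulas with $J^0=0$ and the bound $2^{-i}$.
\end{proof}

\begin{lemma}\label{tame}
The spaces $\B$ and $\B_0$ are tame Fr\'echet spaces in the sense of \cite{Ham}.
\end{lemma}
\begin{proof}
A Littlewood-Paley decomposition shows that $C_b^\infty(\mathbb R^4)$ is a tame direct summand of the space of exponentially decreasing sequences in $C_b^0(\mathbb R^4)$. A partition of unity on $S^2$ and Seeley's extension operator $\mathrm{Ext}$ \cite{See} make $\A^0$ a tame direct summand of a finite product of copies of $C_b^\infty(\mathbb R^4)$. Flat fields, extended by zero to $u<0$, form the kernel of the tame projection $f\mapsto\mathrm{Ext}(f|_{u\le0})$. Finally, $f\mapsto(f_\Gamma,r^\delta f')$ identifies $\B$ with $C^\infty(\Gamma)\times\A^0$, and $\B_0$ with the flat fields of $\A^0$.
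\end{proof}

\subsection{Linear analysis of (\ref{Phi})}\label{la}
Let $\Lambda=1+\sup|w|$. For $\ell>0$ we work on the compact set
$$M_{T,\ell}=M_T\cap\{y+\Lambda u\le\ell\}.$$
No constant below depends on $\ell$.

\begin{definition}
For $a,b\ge1$, let $\rho=e^{-2ay-2bu}$. We denote by $(\cdot,\cdot)$ and $\|\cdot\|$ the product and the norm of $L^2(M_{T,\ell},\rho\,du\,dy\,dx)$, where $dx$ is the area form of $q$. We denote by $\|\cdot\|_\Gamma$ the corresponding norm on $\Gamma\cap M_{T,\ell}$. With $Z\psi=\I_0(r^{-1}\psi)$, the energy is
$$E(\psi)=a\|N\psi\|^2+b\|\bp\psi\|^2+\|\psi'\|_\Gamma^2+a\|\nabla^{\le2}Z\psi\|^2.$$
\end{definition}

The first three terms are the usual ones for a wave equation. The last one will control the nonlocal part of $\Rr$. Young's inequality and a direct computation give
\begin{equation}\label{hardy}
\|\I_\kappa f\|\le a^{-1}\|f\|,\qquad\|f_\Gamma\|\le a^{-1/2}\|f\|_\Gamma.
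\end{equation}

\begin{lemma}\label{energy}
There are constants $a_0$ and $C_*$ such that, if $a\ge a_0$ and $b\ge C_*a$, every smooth flat $\psi$ satisfies
\begin{align}
E(\psi)&\le C_*\big(a^{-1}\|P\psi\|^2+\|\partial_u\psi\|_\Gamma^2+\|\nabla\psi\|_\Gamma^2\big),\label{E1}\\
\|\Rr\psi\|^2&\le C_*a^{-1}E(\psi).\label{E2}
\end{align}
No boundary condition is required on $\psi$.
\end{lemma}
\begin{proof}
The functions $u$ and $y+\Lambda u$ are nondecreasing along $N$ and along $\partial_y$. Hence, for every flat function $f\ge0$, integration by parts gives
\begin{equation}\label{ibp}
\int\rho\,Nf\ge(2b-Ca)\int\rho f+\frac12\int_\Gamma\rho wf,\qquad\int\rho f'\ge2a\int\rho f-\int_\Gamma\rho f.
\end{equation}
Taking $f=|\psi|^2$, we obtain $b\|\psi\|\le2\|N\psi\|$ when $b\ge Ca$. We put $Q=r^{-1}\gamma^{AB}\nabla_A\psi\cdot\nabla_B\psi$, which is comparable to $r^{-1}|\nabla\psi|^2$.

$\bullet$ Estimate of $(P\psi,\psi')$. We have $(N\psi)'=N\psi'+\nabla_{U'}\psi-\frac12w'\psi'$ and $|U'|\le Cr^{-1}$. An integration by parts on $S^2$ yields
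$$2(P\psi,\psi')\ge\int\rho\,\big(N|\psi'|^2+Q'\big)-C\|\bp\psi\|^2.$$

$\bullet$ Estimate of $(P\psi,N\psi)$. Since $[\nabla,N]\psi=\Oo(\psi,\psi',\nabla\psi)$, we find in the same way
$$2(P\psi,N\psi)\ge\int\rho\,\big((|N\psi|^2)'+NQ\big)-C\|\bp\psi\|^2.$$
We add these two inequalities with weights $1$ and $\epsilon_0=1/(2\Lambda)$, and use (\ref{ibp}):
\begin{align*}
2(P\psi,\psi'+\epsilon_0N\psi)\ge{}&2a\epsilon_0\|N\psi\|^2+(2b-Ca)\int\rho\,\big(|\psi'|^2+\epsilon_0Q\big)-C\|\bp\psi\|^2\\
&+\int_\Gamma\rho\,\big(\tfrac12w|\psi'|^2-\epsilon_0|N\psi|^2-Q\big).
\end{align*}
On $\Gamma$ one has
\begin{equation}\label{Nbd}
|N\psi|^2\le\tfrac12w^2|\psi'|^2+C\big(|\partial_u\psi|^2+|\nabla\psi|^2\big),
\end{equation}
so the last integrand is at least $\frac14w|\psi'|^2-C(|\partial_u\psi|^2+|\nabla\psi|^2)$. If $b/a$ is large, the Cauchy-Schwarz inequality then bounds the first three terms of $E(\psi)$ by the right-hand side of (\ref{E1}).

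$\bullet$ Estimate of $Z\psi$. Write $Z=Z\psi$. Since $Z'=r^{-1}\psi$ and $Z_\Gamma=0$, integrating the definition of $P$ in $y$ gives
$$\nabla_A(\gamma^{AB}\nabla_BZ)=N\psi-(N\psi)_\Gamma-\I_0P\psi+\I_0\nabla_A\big((\gamma^{AB})'\nabla_BZ\big).$$
The operator on the left is uniformly elliptic on each sphere. The $H^2(S^2)$ estimate and (\ref{hardy}) show that
$$\|\nabla^{\le2}Z\|\le C\big(\|N\psi\|+a^{-1/2}\|N\psi\|_\Gamma+a^{-1}\|P\psi\|+a^{-1}\|\psi\|+a^{-1}\|\nabla^{\le2}Z\|\big).$$
The last term is absorbed if $a\ge a_0$. Together with (\ref{Nbd}) and the previous step, this proves (\ref{E1}).

$\bullet$ Estimate of $\Rr\psi$. We have $r^{-1}\nabla^{\le2}\psi=(\nabla^{\le2}Z)'$, so that by (\ref{rules})
$$\Vv(r^{-1}\nabla^{\le2}\psi)=\Oo(\nabla^{\le2}Z)+\Vv(\nabla^{\le2}Z).$$
Therefore
\begin{equation}\label{Rbd}
\|\Rr\psi\|\le C\big(\|\bp\psi\|+a^{-1/2}\|\psi'\|_\Gamma+\|\nabla^{\le2}Z\|\big),
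\end{equation}
which implies (\ref{E2}).
\end{proof}

We now fix $a\ge a_0$ such that $6C_*^2a^{-2}\le\frac1{16}$. It is essential that this one value of $a$ works for derivatives of all orders; only $b$ will depend on the order. We write $\|F\|_n^2=\sum_{|\alpha|\le n}\|\partial^\alpha F\|^2$. Different values of $b$ give equivalent norms, uniformly in $\ell$.

\begin{proposition}\label{wave}
For every smooth flat $F$ on $M_T$, there is a unique smooth flat $\phi$ with $\phi_\Gamma=0$ and $P\phi+\Rr\phi=F$. For all $n$ and $\ell$,
\begin{equation}\label{Hn}
\|\phi\|_n\le C_n\sum_{l\le n}\mu_{n-l}\|F\|_l.
\end{equation}
In particular, if $F$ vanishes on $M_{T,\ell}$, so does $\phi$.
\end{proposition}
\begin{proof}
For $0<\epsilon<1$ we set $E_n(\psi)=\sum_{|\alpha|=n}\epsilon^{j(\alpha)}E(\partial^\alpha\psi)$. Let $\psi$ and $\chi$ be smooth, flat and zero on $\Gamma$, and assume that $P\psi=F-\Rr\chi$. We claim that, for suitable $\epsilon$ and $b$ depending on $n$,
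\begin{equation}\label{claim}
E_n(\psi)\le\tfrac14E_n(\chi)+C_n\|F\|_n^2+C_n\sum_{l<n}\mu_{n-l}^2\big(E_l(\psi)+E_l(\chi)\big).
\end{equation}
We apply (\ref{E1}) to $\partial^\alpha\psi$, $|\alpha|=n$, which solves
$$P\partial^\alpha\psi=\partial^\alpha F-[\partial^\alpha,P]\psi-\partial^\alpha\Rr\chi.$$
Terms that are bounded by the last sum in (\ref{claim}) will be called lower order.

$-$ Control of $[\partial^\alpha,P]\psi$. The term $\partial_u\psi'$ of $P\psi$ has a constant coefficient. The other second order terms are $\nabla_U\psi'$, $w\psi''$ and $r^{-1}\gamma\nabla^2\psi$. By the Leibniz rule, the commutator is a sum of terms $\bp\partial^{\alpha'}\psi$, $|\alpha'|=l\le n$, with coefficients bounded by $C_n\mu_{n-l}$. Those with $l=n$ contribute at most $C_nb^{-1}\epsilon^{-n}E_n(\psi)$, and the others are lower order.

$-$ Control of $\partial^\alpha\Rr\chi$ when $j(\alpha)=0$. Here $\partial^\alpha$ commutes with the $\I_\kappa$ and with the trace on $\Gamma$. Thus $\partial^\alpha\Rr\chi-\Rr\partial^\alpha\chi$ is a sum of operators of the form (\ref{rem}) applied to $\partial^{\alpha'}\chi$, $|\alpha'|=l<n$, whose coefficients are differentiated $n-l$ times in all. By (\ref{Rbd}) and (\ref{mu}), these terms are lower order. By (\ref{E2}), the term $\Rr\partial^\alpha\chi$ contributes at most
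$$6C_*^2a^{-2}E(\partial^\alpha\chi)\le\tfrac1{16}E(\partial^\alpha\chi).$$

$-$ Control of $\partial^\alpha\Rr\chi$ when $j(\alpha)\ge1$. The field $r^{-1}\nabla^{\le2}\chi$ is a combination of the $\bp\partial^{\alpha'}\chi$ with $|\alpha'|\le1$. By (\ref{rules}), $(\Rr\chi)'$ is therefore the sum of such a combination and of an operator of the form (\ref{rem}) applied to $\chi$. Repeating this, we see that the nonlocal terms and the traces in $\partial^\alpha\Rr\chi$ involve only $\partial^{\alpha'}\chi$ with $|\alpha'|\le n-1$, and are lower order. The local terms are as in the commutator. Up to lower order, they contribute at most $C_nb^{-1}\epsilon^{-n}E_n(\chi)$.

$-$ Control of the boundary terms in (\ref{E1}). They vanish if $j(\alpha)=0$. Otherwise $\partial_u\partial^\alpha\psi$ and $\nabla\partial^\alpha\psi$ are combinations of fields $(\partial^{\alpha'}\psi)'$ with $|\alpha'|\le n$ and $j(\alpha')=j(\alpha)-1$. Up to lower order, they contribute at most $C_n\epsilon E_n(\psi)$.

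The constants $C_n$ in these contributions depend neither on $\epsilon$ nor on $b$. Choosing $\epsilon$ small and then $b$ large proves (\ref{claim}). With $\chi=\psi=\phi$, induction and (\ref{mu}) give (\ref{Hn}), and hence uniqueness.

It remains to prove existence. The principal symbol of $P$ is scalar and equals
$$\zeta_y\big(\zeta_u+U^A\zeta_A-\tfrac12w\zeta_y\big)-r^{-1}\gamma^{AB}\zeta_A\zeta_B.$$
It is Lorentzian, $y+\Lambda u$ is a time function, $u$ is nondecreasing along future causal curves, and $\Gamma$ is timelike because $w_\Gamma>0$. We extend the coefficients to all $u\in\mathbb R$ with these properties. We extend $F$ by zero for $u<0$, and smoothly for $u>T$. Its support meets each set $\{y+\Lambda u\le\ell\}$ in a compact set. The classical theory of the Dirichlet problem for wave equations with a timelike boundary \cite[\S24.1]{Hor} is unchanged for systems with a scalar principal part. It provides a smooth solution of $P\psi=F$, $\psi_\Gamma=0$, supported in the causal future of the support of $F$. This solution vanishes for $u<0$, so it is flat.

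We can thus define $\psi_0,\psi_1,\dots$ by $P\psi_0=F$ and $P\psi_{i+1}=-\Rr\psi_i$. By (\ref{claim}) and induction on $n$, the series $\sum_iE_n(\psi_i)^{1/2}$ converges for all $n$ and $\ell$. Hence $\phi=\sum_i\psi_i$ is a smooth solution.
\end{proof}

We can now recover the behavior at infinity.

\begin{proposition}\label{inverse}
The operator $\bL:\B_0\to\B_0$ is invertible, and there is an integer $s$, independent of $n$, such that
\begin{equation}\label{tameinv}
|\bL^{-1}f|_n\le C_n\big(|f|_{n+s}+\mu_{n+s}|f|_0\big).
\end{equation}
\end{proposition}
\begin{proof}
Let $f\in\B_0$, and let $\phi$ be given by Proposition \ref{wave} with $F=f'$. Both $\bL\phi$ and $f$ vanish on $\Gamma$, so Proposition \ref{struct}(i) shows that $\bL\phi=f$. It also shows that $\bL$ is injective. We let $\ell\to\infty$ in (\ref{Hn}), and use the Sobolev inequality on the sets $\{y_0\le y\le y_0+1\}$. This gives
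$$|\phi|_{n,-a}\le C_n\sum_{l\le n+3}\mu_{n+3-l}|f|_l.$$
In particular, $\phi\in\A^{\delta-i}$ for any fixed integer $i\ge a+1$. Now
$$N\phi+H\phi=f-\Ss\phi.$$
If $\phi\in\A^\sigma$ with $\sigma<-1$, the right-hand side belongs to $\A^{\sigma+1}$ by Proposition \ref{struct}(ii), and so does $\phi$ by Lemma \ref{transp}. After $i-1$ steps we reach $\phi\in\A^{\delta-1}$. The right-hand side then belongs to $\B$, and so does $\phi$. Each of these $i$ steps costs at most $s_0+1$ derivatives, and (\ref{tameinv}) follows from (\ref{mu}).
\end{proof}

\begin{remark}\label{avg}
Propositions \ref{wave} and \ref{inverse} also hold for the average of $\bL$ over a segment in the variable $J$. Indeed, the averages of $N$ and $P$ are the same operators built from the averages of $U$, $w$ and $\gamma$. The bounds on $\Rr$ and $\Ss$, and on their derivatives, pass to averages by the triangle inequality.
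\end{remark}

\subsection{Main result}\label{mr}
By Lemma \ref{hier}, every solution satisfies $\beta,U,r^{-2}V,r\Xi\in\B$. These fields and $h$ thus have smooth limits at null infinity. We call
$$\mathcal N=\tfrac12\lim_{r\to\infty}r\Xi$$
the \emph{news tensor} of the solution (see Remark \ref{news}).

\begin{theorem}\label{main}
Let $0<\delta<1$ and $T>0$.

(i) For all admissible data there is $\tau\in(0,T]$ such that (\ref{BS})--(\ref{data}) has a solution on $[0,\tau]\times[1,\infty)\times S^2$.

(ii) Solutions are unique. Moreover, if two solutions on $M_T$ have admissible data $\dd^0$ and $\dd^1$, then for every $n$
\begin{multline*}
|h^1-h^0|_n+|\beta^1-\beta^0|_n+|U^1-U^0|_n+|r^{-2}(V^1-V^0)|_n\\
+|\mathcal N^1-\mathcal N^0|_{C^n([0,T]\times S^2)}\le C\,|\dd^1-\dd^0|_{n'}.
\end{multline*}
Here $n'$ and $C$ depend only on $n$, $T$, $\delta$, a positive lower bound for the $V^i_\Gamma$, and upper bounds for finitely many of the norms of $h^i$ and $\dd^i$.

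(iii) If admissible data $\dd^0$ have a solution on $M_T$, there are $n_0$ and $\varepsilon>0$ such that all admissible data with $|\dd-\dd^0|_{n_0}<\varepsilon$ have a solution on $M_T$. The solution depends continuously on $\dd$ in $\B$.
\end{theorem}

\begin{remark}
The nonlinear solution of \cite{San} is defined near the sphere $\{u=0,\ r=1\}$. Here the time $\tau$ is the same for all radii, and the estimates hold up to null infinity. On the other hand, the linear estimate of \cite{San} loses no derivative in the norm of his variables. Ours loses a finite number of derivatives, which depends on the size of the solution. We make no claim about discretizations, or about Cauchy-characteristic matching, where the exterior acts back on the data on $\Gamma$.
\end{remark}

\begin{remark}
There is no smallness assumption, and the only corner condition is the continuity of $h$. No expansion in $1/r$ is assumed, so logarithmic terms are allowed. In (iii), $T$ is arbitrary. For instance, data close enough to those of a Schwarzschild metric, on a tube outside the horizon, have a solution on any prescribed interval of retarded time.
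\end{remark}

\begin{proof}
We use the Nash-Moser theorem in the following form \cite[Theorems II.3.1.1 and III.1.1.1]{Ham}. Let $\mathbf F$ be a smooth tame map on an open subset of a tame Fr\'echet space, with values in a tame Fr\'echet space. Assume that its derivative is invertible at every point, and that the family of inverses is continuous and tame. Then $\mathbf F$ is locally invertible, with smooth tame local inverses.

We apply it, for $\bar J\in\B$, $\phi\in\B_0$ and $p$ such that $w_\Gamma>0$, to
$$\mathbf F(\bar J,p,\phi)=\big(\bar J,\ p,\ \Phi(\bar J+\phi,p)-\Phi(\bar J,p)\big).$$
The last component belongs to $\B_0$. The spaces are tame by Lemma \ref{tame}, and $\mathbf F$ is smooth tame by Lemma \ref{hier}. Its derivative is triangular, with diagonal $(\mathrm{Id},\mathrm{Id},\bL)$. By Proposition \ref{inverse} it is invertible, with tame inverses. These are continuous, because $\bL_1^{-1}-\bL_2^{-1}=\bL_1^{-1}(\bL_2-\bL_1)\bL_2^{-1}$. Thus, near any point $(\bar J^0,p^0,0)$, there is a continuous map $(\bar J,p,f)\mapsto\phi\in\B_0$, vanishing at that point, such that
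\begin{equation}\label{NM}
\Phi(\bar J+\phi,p)=\Phi(\bar J,p)+f.
\end{equation}

$\bullet$ Proof of (i). Let $\tilde J$ be given by Lemma \ref{borel}, and let $f_\tau=-\vartheta(u/\tau)\Phi(\tilde J,p)$. Since $\Phi(\tilde J,p)$ is flat, $f_\tau\to0$ in $\B_0$ as $\tau\to0$. For small $\tau$ we can solve (\ref{NM}) with $\bar J=\tilde J$ and $f=f_\tau$. Then $\Phi(\tilde J+\phi,p)=0$ for $u\le\tau$, and $\tilde J+\phi$ takes the prescribed values.

$\bullet$ Proof of (ii). By Lemma \ref{hier}, it is enough to estimate $|J^1-J^0|_n$ for every $n$. Let $s$ be the integer of Proposition \ref{inverse} that corresponds to the bound
$$\mu_0\le1+\mu_0(J^0,p^0)+\mu_0(J^1,p^1).$$
Lemma \ref{borel} provides $\tilde J$, associated with $\dd^1$, such that
$$|\tilde J-J^0|_{n+s+m}\le C|\dd^1-\dd^0|_{n'}.$$
We may assume that the right-hand side is at most $1$, since otherwise there is nothing to prove. By Lemma \ref{borel} again, $\phi=J^1-\tilde J$ belongs to $\B_0$. If $\bar\bL$ is the average of $\bL$ over the segment from $(\tilde J,p^1)$ to $(J^1,p^1)$, then
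$$\bar\bL\phi=-\Phi(\tilde J,p^1)=\Phi(J^0,p^0)-\Phi(\tilde J,p^1).$$
By Lemma \ref{hier}, the $|\cdot|_{n+s}$ norm of the right-hand side is at most $C|\dd^1-\dd^0|_{n'}$. Remark \ref{avg} and (\ref{tameinv}) give $|\phi|_n\le C|\dd^1-\dd^0|_{n'}$, and the estimate follows. Uniqueness is the case $\dd^1=\dd^0$.

$\bullet$ Proof of (iii). Let $J^0$ be the solution with data $\dd^0$. Every neighborhood of $(J^0,p^0,0)$ contains a ball for one of the norms $|\cdot|_n$. By Lemmas \ref{borel} and \ref{hier}, if $\dd$ is close enough to $\dd^0$ in a suitable norm $|\cdot|_{n_0}$, we can choose $\tilde J$ so that $(\tilde J,p,-\Phi(\tilde J,p))$ lies in this ball. Solving (\ref{NM}) at this point gives a solution $\tilde J+\phi$ on $M_T$. It lies in any prescribed neighborhood of $J^0$ if the ball is suitably chosen. Since solutions are unique, this also proves continuity.
\end{proof}

\subsection{Conservation of the $1/r$ fall-off and of the vacuum equations}\label{cons}
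So far we have only used that $h-h^\infty=O(r^{-\delta})$. The next theorem shows that the usual fall-off persists, so that the strain at infinity is also defined and stable. It also describes when the solution is a vacuum spacetime.

\begin{theorem}\label{second}
Consider a solution on $M_T$ with admissible data, and let $c=r(h-h^\infty)$.

(i) If $c_0=c|_{u=0}$ belongs to $\B$, then $c\in\B$, so that
$$h=h^\infty+r^{-1}c^\infty+O(r^{-1-\delta}).$$
For two such solutions,
$$|c^1-c^0|_n\le C\big(|\dd^1-\dd^0|_{n'}+|c_0^1-c_0^0|_{n'}\big),$$
with $n'$ and $C$ as in Theorem \ref{main}(ii), except that $C$ also depends on $|c_0^0|_{n'}$ and $|c_0^1|_{n'}$.

(ii) Assume that the data on $\Gamma$, and $h_0$ for $r\le R_1$, are induced by a smooth vacuum metric $\hat g$ of the form (\ref{metric}) on $[0,T]\times[1,R_1]\times S^2$, where $R_1>1$. Then there is $\tau>0$ such that $g$ is a vacuum metric on $[0,\tau]\times[1,\infty)\times S^2$, and $g=\hat g$ near $\Gamma\cap\{u\le\tau\}$.
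\end{theorem}
\begin{proof}
(i) Since $rU'\in\B$, we have
$$U_1:=r(U-U^\infty)=-\int_0^\infty e^{-z}(rU')(y+z)\,dz\in\B.$$
We subtract from the equation $\Xi=r^{-1}\Theta$ its limit as $r\to\infty$, and multiply by $r$. Using $h'=r^{-1}(c'-c)$, we get
\begin{equation}\label{strain}
\partial_uc+\Lie_Uc-\tfrac12wc'+\big(\tfrac12w-\dv U\big)c=\Theta-\Lie_{U_1}h^\infty+(\dv U_1)h^\infty.
\end{equation}
This is an equation of the type considered in Lemma \ref{transp}, with a right-hand side in $\B$. Applying that lemma to $c-c_0$ gives $c\in\B$. Applying it to $(c^1-c_0^1)-(c^0-c_0^0)$, and using Theorem \ref{main}(ii), gives the estimate.

(ii) Let $\hat J$ correspond to $\hat g$. The recursion in the proof of Lemma \ref{borel} involves only integrals over smaller values of $y$, so $\hat J-J$ is flat where it is defined. Let $0<\ell<\log R_1$, and let $\phi\in\B_0$ be equal to $\hat J-J$ for $y\le\ell$. Then $\Phi(J+\phi,p)=\Phi(J,p)=0$ for $y\le\ell$. By Proposition \ref{wave} and Remark \ref{avg}, $\phi$ vanishes on $M_{T,\ell}$. Hence $g=\hat g$ near $\Gamma\cap\{u\le\tau\}$ for some $\tau>0$, and the supplementary conditions hold there. For a solution of the main equations, the contracted Bianchi identities propagate these conditions from $\Gamma$ along each cone \cite[\S3]{MW}. Thus $g$ is a vacuum metric for $u\le\tau$.
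\end{proof}

\begin{remark}\label{news}
In an inertial frame one has $h^\infty=q$, $\beta^\infty=0$ and $U^\infty=0$. The limit of (\ref{strain}) then reads $\mathcal N=\frac12\partial_uc^\infty$, which is Bondi's news tensor \cite[(42)]{MW}. In a general frame, extraction codes compute the waveform from the leading coefficients of the metric at null infinity, by a change of frame \cite{BGLMW,MST}. Theorems \ref{main} and \ref{second} show that $h^\infty$, $c^\infty$, $\beta^\infty$, $U^\infty$ and $\mathcal N$ exist and are stable under errors in the data, including errors that violate the supplementary conditions.
\end{remark}

\end{document}
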